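\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sz}{\operatorname{size}}
\newcommand{\re}{\operatorname{Re}}

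\begin{document}

\title[Bilinear Fourier multipliers]
{A characterization of bilinear Fourier multipliers with resonant oscillating factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpositions in $t$ of the factors $e^{it(2|\xi|^2+2|\eta|^2-|\xi+\eta|^2)}$, that is, bilinear multipliers $M(\xi-\eta)$ with an arbitrary bounded radial function $M$ on $\R^n$, are studied.
For $n\ge3$, it is proved that the corresponding operator is bounded if and only if it is bounded on complex Gaussians, with equivalent norms.
The range of exponents contains $L^3\times L^3\to L^{3/2}$, and also $L^2\times L^2\to L^1$ if $n\ge4$.
The equivalence fails for $n\le2$.
The sharp orders of oscillating multipliers and of Bochner--Riesz multipliers of this type, endpoints included, follow.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded function $\sigma$ on $\R^n\times\R^n$, let
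\[
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta,
\quad f,g\in\cS(\R^n).
\]
We write $\sigma\in\cM(L^p\times L^q\to L^r)$ if $\|T_\sigma(f,g)\|_{L^r}\le A\|f\|_{L^p}\|g\|_{L^q}$, and take the least $A$ as the norm of $\sigma$. We always assume $1/r=1/p+1/q$ and put $1/r'=1-1/r$, which may be zero or negative. The class $S^m_{1,0}(\R^d)$ consists of the functions with $|\partial^\alpha\sigma(\zeta)|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$.

Our starting point is the work of Kato--Miyachi--Shida--Tomita \cite{KMST} on the multipliers
\begin{equation}\label{three}
e^{i(\phi_1(\xi)+\phi_2(\eta)+\phi_3(\xi+\eta))}\sigma(\xi,\eta),\quad \sigma\in S^m_{1,0}(\R^{2n}).
\end{equation}
The basic result on them is due to Bergfeldt, Rodr\'iguez-L\'opez, Rule and Staubach. We quote a special case.

\begin{thmA}[{\cite[Theorem 1.4 and Remark 1.5]{BRRS}}]
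Let $s>0$, $s\ne1$, and $1<p,q,r<\infty$. If the $\phi_j$ are real multiples of $|\cdot|^s$ and $m=-ns(|1/p-1/2|+|1/q-1/2|+|1/r-1/2|)$, then \eqref{three} belongs to $\cM(L^p\times L^q\to L^r)$.
\end{thmA}

For $\phi_j=|\cdot|^s$ and $(p,q)=(\infty,\infty),(1,\infty),(\infty,1)$, better orders are found in \cite{KMST} and are shown there to be optimal when $s>1$.

These results treat one oscillating factor at a time. In Duhamel's formula for a dispersive system, the factors are integrated in time, and cancellation between different times matters. We ask exactly which superpositions are bounded, and we answer this for the resonant phase
\[
2|\xi|^2+2|\eta|^2-|\xi+\eta|^2=|\xi-\eta|^2 .
\]
The superpositions of $e^{it|\xi-\eta|^2}$ are the functions $M(\xi-\eta)$ with $M$ radial. With $K=M^\vee$, the operator is
\begin{equation}\label{BM}
B_M(f,g)(x)=\int_{\R^n}f(x-y)g(x+y)K(y)\,dy .
\end{equation}
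The class contains the singular integrals with $K(y)=|y|^{-n+ib}$, $b\neq0$, which are radial versions of the bilinear Hilbert transform.

For linear radial multipliers, a characterization was found by Heo, Nazarov and Seeger.

\begin{thmB}[\cite{HNS}]
Let $n\ge4$, $1<p<2(n-1)/(n+1)$, and $0\neq\varphi\in\cS(\R^n)$. For radial $M$, the operator $M(D)$ is bounded on $L^p$ if and only if $\sup_{t>0}t^{n/p}\|M(D)[\varphi(t\,\cdot)]\|_{L^p}<\infty$.
\end{thmB}

For \eqref{BM}, the theorem of Lacey--Thiele \cite{LT} has led to sufficient conditions of Mikhlin type \cite{MTT, FST} and, on the line, of H\"ormander and Dini type \cite{CHL, BD}. The bilinear Hilbert transform itself was recently treated in the range $r>1/2$ in \cite{CYYZ}. Necessary conditions were obtained from Gaussians by Villarroya \cite{V} and Blasco \cite{Bl}. For sufficient conditions on the different class of multipliers that are radial on $\R^{2n}$, see \cite{BGSY, HM}. We know of no earlier analogue of Theorem B for \eqref{BM}.

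\begin{defn}
For a bounded function $M$ on $\R^n$ and $\re z>0$, put
\[
\cG M(z)=\Big(\frac z\pi\Big)^{n/2}\int_{\R^n}M(\zeta)e^{-z|\zeta|^2}\,d\zeta,
\qquad
\|M\|_{\cG}=\sup_{\re z>0}|\cG M(z)| .
\]
\end{defn}

In terms of the kernel, $\cG M(1/(4w))=\langle K,e^{-w|\cdot|^2}\rangle$. Hence, for $K\in L^1$, the maximum principle gives
\begin{equation}\label{chirp}
\|M\|_\cG=\sup_{t\in\R}\Big|\int K(y)e^{it|y|^2}\,dy\Big| .
\end{equation}

Put $\gamma_n=\frac12-\frac1{n(n+3)}$ and $(p_1,p_2,p_3)=(p,q,r')$. The following is our main theorem.

\begin{thm}\label{main}
Let $n\ge3$ and $1<p,q\le\infty$. Suppose that
\begin{equation}\label{range}
\sum_{j=1}^3\max\Big\{\frac1{p_j},\gamma_n\Big\}<2-\frac2n\quad\text{if}\;\;n\ge4,
\qquad
\max_{j}\frac1{p_j}<\frac49\quad\text{if}\;\;n=3 .
\end{equation}
Let $M$ be a bounded measurable radial function on $\R^n$. Then $M(\xi-\eta)$ belongs to $\cM(L^p\times L^q\to L^r)$ if and only if $\|M\|_\cG<\infty$, and
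\begin{equation}\label{equiv}
\|M(\xi-\eta)\|_{\cM(L^p\times L^q\to L^r)}\approx\|M\|_\cG
\end{equation}
with constants depending only on $n,p,q$.
\end{thm}

For $n\ge4$, the range \eqref{range} contains the closed triangle $2\le p,q,r'\le\infty$. It contains any given $1<p,q\le\infty$ with $2/3<r<\infty$ once $n$ is large. Within this range, the class of multipliers does not depend on the exponents. The restriction $n\ge3$ is needed for \eqref{equiv}; see Proposition \ref{low}.

The criterion can be computed, and it decides endpoint cases.

\begin{cor}\label{orders}
Let $n,p,q$ be as in Theorem \ref{main}, and write $\cM=\cM(L^p\times L^q\to L^r)$.
\begin{enumerate}
\item Let $s>0$, $s\ne2$. Then $e^{i|\xi-\eta|^s}\sigma(\xi-\eta)\in\cM$ for every radial $\sigma\in S^m_{1,0}(\R^n)$ if and only if $m\le-(n-1)s/2$.
\item Let $b\in\R$. Then $e^{i|\xi-\eta|^2}(1+|\xi-\eta|^2)^{(-n+ib)/2}\in\cM$ if and only if $b\ne0$.
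\item Let $\alpha\ge0$. Then $(1-|\xi-\eta|^2)_+^\alpha\in\cM$ if and only if $\alpha\ge n/2-1$.
\end{enumerate}
\end{cor}

An amplitude as in \eqref{three} may be inserted, and it needs no decay.

\begin{cor}\label{ampl}
Let $n\ge4$ and $2<p,q,r'<\infty$, and let $M$ be bounded and radial. Then $M(\xi-\eta)\sigma(\xi,\eta)\in\cM(L^p\times L^q\to L^r)$ for every $\sigma\in S^0_{1,0}(\R^{2n})$ if and only if $\|M\|_\cG<\infty$.
\end{cor}

Bourgain \cite{Bo} observed that the identity $|x-y|^2+|x+y|^2-2|x|^2=2|y|^2$ makes the number of three-term progressions with gap of length $\varrho$ oscillate in $\varrho^2$. The dual form of Theorem \ref{main} says that every such count is an absolutely convergent superposition of these oscillations.

\begin{cor}\label{spectral}
Let $n,p,q$ be as in Theorem \ref{main}, with $r\ge1$. For $f_j\in L^{p_j}$ there is a complex measure $\mu$ on $\R$, of total variation at most $C\prod_j\|f_j\|_{L^{p_j}}$, such that
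\[
\int_{S^{n-1}}\int_{\R^n}f_1(x-\varrho y)f_2(x+\varrho y)f_3(x)\,dx\,dS(y)=\int_\R e^{it\varrho^2}\,d\mu(t)\quad\text{for all}\;\;\varrho\ge0 .
\]
\end{cor}

\begin{rem}
(1) We have not determined the largest range of exponents for \eqref{equiv}. Some restriction is necessary. If $q=\infty$, then $M$ must be a linear $L^p$ multiplier, and $(1-|\zeta|^2)_+^{n/2-1}$ is not one when $1/p\ge1-1/(2n)$, because its kernel is not in $L^p$.

(2) Our wave packets have quadratic phases, and the restriction theorem for the paraboloid controls them at one scale. The difficulty is the sum over scales. Even for constant functions, each scale contributes the same amount in absolute value. We truncate the wave packet coefficients smoothly according to their values, which preserves the dilation structure, and then obtain cancellation along rays from the analyticity of $\cG M$.

(3) Trees and sizes come from Fefferman \cite{F} and Lacey--Thiele \cite{LT}, and tiles with quadratic phases from Lie \cite{Lie}. The rank in Subsection \ref{forest} combines the counting argument of \cite{F} with the idea of Tao's sparse coverings \cite{T1}. Sparse bounds for modulation invariant forms were introduced by Culiuc--Di Plinio--Ou \cite{CDO}.
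\end{rem}

Section \ref{trees} contains the estimate for a single tree. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{sharp} treats the corollaries and the dimensions $n\le2$.

\begin{notation}
We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $B$ is the open unit ball of $\R^n$. We write $\langle h\rangle_{\rho,E}=(|E|^{-1}\int_E|h|^\rho)^{1/\rho}$, and $h^*_\rho(x)$ is the supremum of $\langle h\rangle_{\rho,E}$ over all cubes $E\ni x$.

Dyadic cubes are half-open. For such a cube $Q$, $\ell_Q$ is its side length, $3Q$ is its concentric triple, and $W_Q=Q\times(\ell_Q/2,\ell_Q]$. The operator $E_\ell$ takes averages over the dyadic cubes of side $\ell$. A {\it tree} with {\it top} $Q_0$ is a nonempty finite family $\cT$ of dyadic subcubes of $Q_0$ such that $Q\in\cT$ and $Q\subset Q'\subset Q_0$ imply $Q'\in\cT$.
\end{notation}

\section{Estimates for wave packets}\label{trees}

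In Sections \ref{trees} and \ref{proof} we assume $n\ge3$. Let $\cP$ be the space of real polynomials $\theta(y)=\kappa|y|^2+\nu\cdot y$, identified with $\R^{n+1}\ni(\kappa,\nu)$. Fix a radial $\phi\in C_0^\infty(B)$ with $\phi\ge0$ and $\int\phi=1$, and put $(c_1,c_2,c_3)=(1/2,1/2,-1)$. Define
\[
\cE_jh(\theta)=\int h(y)e^{-ic_j\theta(y)}\phi(y)\,dy,\qquad
b_j=\cE_j1,\qquad
\cE_j^0h=\cE_jh-b_j\int h\phi .
\]
These operators act on triples componentwise. Stationary phase and Plancherel's theorem in $\nu$ give
\begin{equation}\label{basic}
|b_j(\theta)|\lesssim(1+|\theta|)^{-n/2},\qquad
\int_{|\theta|\le V}|\cE_jh|^2\,d\theta\lesssim V\|h\|_{L^2(B)}^2 .
\end{equation}

We call $(\rho,P)$ an {\it extension pair} if $2\le\rho\le3$, $\max\{\rho,2+2/n\}\le P<\infty$, and
\begin{equation}\label{ext}
\|\cE_jh\|_{L^P(\cP)}\lesssim\|h\|_{L^\rho(B)} .
\end{equation}

\begin{prop}\label{restr}
\begin{enumerate}
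\item If $\gamma_n<1/\rho\le1/2$, then $(\rho,(1+2/n)\rho')$ is an extension pair.
\item If $n=3$ and $9/4<\rho\le5/2$, then $(\rho,P)$ is an extension pair for some $P<3$.
\end{enumerate}
\end{prop}

\begin{proof}
Inequality \eqref{ext} is the adjoint restriction estimate for the paraboloid in $\R^{n+1}$. By Tao \cite{T2}, together with \cite{TVV}, it holds when $P=(1+2/n)\rho'>2(n+3)/(n+1)$. This is (1). For $n=3$, Guth \cite[Theorem 1.1]{G} gives \eqref{ext} with $\rho=\infty$ and every $P>14/5$. Interpolating the case $(\infty,29/10)$ with pairs from (1) close to $(9/4,3)$ gives (2).
\end{proof}

\begin{lem}\label{LP}
Let $2\le\rho\le P<\infty$, $A\ge1$, $D\ge2$, and $X=L^P(|\theta|\le D)$. If $\|\cE_jh\|_X\le A\|h\|_{L^\rho(B)}$ for all $h$, then
\[
\Big(\int_0^\infty\!\!\int_{\R^n}\big\|\cE_j^0[g(x+\ell\,\cdot)]\big\|_X^\rho\,\frac{dxd\ell}\ell\Big)^{1/\rho}\lesssim A\log D\,\|g\|_{L^\rho}.
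\]
\end{lem}

\begin{proof}
Let $g=\sum_{k\in\mathbb Z}g_k$ be a Littlewood--Paley decomposition. For fixed $\ell$, the $L^\rho(dx;X)$ norm of $\cE^0_j[g_k(x+\ell\,\cdot)]$ is at most
\[
CA\min\{2^k\ell,\,1,\,D^{n+2}(2^k\ell)^{-1}\}\,\|g_k\|_{L^\rho}.
\]
The first two bounds hold because $\cE_j^0$ has norm $O(A)$ and annihilates constants. For the third, write $g_k=2^{-k}\operatorname{div}G_k$ with $\|G_k\|_{L^\rho}\lesssim\|g_k\|_{L^\rho}$ and integrate by parts in $y$. The sum of the minimum over $k$ and its integral against $d\ell/\ell$ are both $O(\log D)$. Schur's test and $\sum_k\|g_k\|_{L^\rho}^\rho\lesssim\|g\|_{L^\rho}^\rho$ finish the proof.
\end{proof}

For $f=(f_1,f_2,f_3)$, the wave packet transform is
\[
Ff(x,\ell,\theta)=\cE[f(x+\ell\,\cdot)](\theta)\in\C^3 ,
\]
with components $F_jf$. For $\omega\in\cP$ and a dyadic cube $Q$, put
\[
\omega_{x,\ell}(y)=\omega(x+\ell y)-\omega(x),\qquad
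f^\omega=(e^{-ic_j\omega}f_j)_{j},\qquad
\|\omega\|_Q=\ell_Q\sup_Q|\nabla\omega| .
\]
Then $|\omega_{x,\ell}|\approx\|\omega\|_Q$ for $(x,\ell)\in W_Q$, and
\begin{gather}
\|\omega\|_{Q'}\le\tfrac12\|\omega\|_Q\quad\text{if}\;\;Q'\subsetneq Q,\label{half}\\
F_jf^\omega(x,\ell,\theta)=e^{-ic_j\omega(x)}F_jf(x,\ell,\theta+\omega_{x,\ell}).\label{cov}
\end{gather}

Let $\Phi$ be holomorphic on $\{\re w>0\}$ with $|\Phi|\le1$. No constant below depends on $\Phi$. Put
\[
a(\ell,\kappa)=-\ell^{-2}\Phi'\big(\ell^{-2}(1-i\kappa)\big),\qquad
\widetilde a(\ell,\kappa)=\frac{\Phi(\ell^{-2}(1-i\kappa))}{2(1-i\kappa)} .
\]
By Cauchy's estimate and the chain rule,
\begin{equation}\label{ray}
|a|\le1,\qquad|\widetilde a|\le1,\qquad a=\ell\partial_\ell\widetilde a .
\end{equation}
Fix $\Psi\in C_0^\infty(\C^3)$ which vanishes for $|w|\le1$ and is the product of $w_1w_2w_3$ and a function of $(|w_1|,|w_2|,|w_3|)$. Derivatives on $\C^3$ are taken in the real sense. For a Borel set $\Omega\subset\cP$, define
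\[
I_Q(f,\Omega)=\int_{W_Q}\int_{\{\omega_{x,\ell}\,:\,\omega\in\Omega\}}a(\ell,\kappa)\,\Psi\big(Ff(x,\ell,\theta)\big)\,d\theta\,\frac{dxd\ell}\ell .
\]
Since $c_1+c_2+c_3=0$, \eqref{cov} shows that for $\omega(x)=t|x|^2+\xi\cdot x$,
\begin{equation}\label{inv}
I_Q(f,\Omega)=I_Q(f^\omega,\Omega-\omega),\quad\text{with $\Phi(\cdot-it)$ in place of $\Phi$ on the right.}
\end{equation}
We also fix three extension pairs $(\rho_j,P_j)$.

\begin{prop}\label{tree}
There is a constant $C_1\ge2$ with the following property. Let $\cT$ be a tree with top $Q_0$, $\lambda\ge1$, and $D\ge C_1\lambda$. Let $g=(g_1,g_2,g_3)$ be supported in $3Q_0$, with $\langle g_j\rangle_{\rho_j,3Q}^{P_j}\le\lambda$ for all $Q\in\cT$ and all $j$. For $Q\in\cT$, let $\Omega(Q)\subset\{\|\omega\|_Q\le2D\}$, and suppose that $\Omega(Q)\supset\{\|\omega\|_Q\le D/2\}$ unless $Q$ is the top or a minimal cube of $\cT$. Then
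\[
\Big|\sum_{Q\in\cT}I_Q(g,\Omega(Q))\Big|\lesssim\lambda(\log D)^3|Q_0| .
\]
\end{prop}

\begin{proof}
Let $W=\bigcup_{Q\in\cT}W_Q$. By \eqref{ext},
\begin{equation}\label{level}
\big|\{\theta:|Fg(x,\ell,\theta)|\ge1/2\}\big|\lesssim\lambda,\qquad(x,\ell)\in W .
\end{equation}
The top and the minimal cubes have total measure at most $2|Q_0|$. At the cost $O(\lambda|Q_0|)$, we may therefore assume $\Omega(Q)\supset\{\|\omega\|_Q\le D/2\}$ for these cubes too.

Put $u(x,\ell)=\int g(x+\ell y)\phi(y)\,dy$ and $H=\cE^0[g(x+\ell\,\cdot)]$. Then $Fg=ub+H$, where $ub=(u_jb_j)_j$. Let $U=C\lambda^{n/(2n+2)}$ with $C$ large. Since $P_j\ge2+2/n$, we have
\begin{equation}\label{U}
|u|\le U\;\;\text{on}\;\;W,\qquad\|g\|_{L^2}^2\lesssim U^2|Q_0| .
\end{equation}
By \eqref{basic}, there is $V\approx U^{2/n}$ such that $|vb(\theta)|<1/2$ whenever $|v|\le U$ and $|\theta|>V$. Note that $VU^2\approx\lambda$. If $C_1$ is large, every domain of integration in $\theta$ contains $\{|\theta|\le V\}$. As $\Psi$ vanishes on the unit ball, Taylor's formula gives
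\begin{equation}\label{taylor}
\big|\Psi(Fg)-\Psi(ub)-\Psi'(ub)H\big|\lesssim|H|^2\one_{\{|\theta|\le V\}}+\sum_j|H_j|^{P_j}\quad\text{on}\;\;W .
\end{equation}

{\it The remainder.}
By Lemma \ref{LP} and \eqref{basic}, the first term on the right of \eqref{taylor} contributes $O(V(\log D)^2\|g\|_{L^2}^2)$. On $W$ we have $\|H_j\|_{L^{P_j}(\cP)}\lesssim\lambda^{1/P_j}$. Thus $|H_j|^{P_j}$ contributes at most
\[
C\lambda^{1-\rho_j/P_j}\iint\|H_j\|_{L^{P_j}(|\theta|\le CD)}^{\rho_j}\frac{dxd\ell}\ell
\lesssim\lambda^{1-\rho_j/P_j}(\log D)^{3}\|g_j\|_{L^{\rho_j}}^{\rho_j}.
\]
Both contributions are $O(\lambda(\log D)^3|Q_0|)$.

{\it The exact derivative.}
The functions $\Psi(ub)$ and $\Psi'(ub)H$ vanish for $|\theta|>V$, so they may be integrated over all of $\cP$. For $|v|\le U$ and $h\in L^2(B;\C^3)$, put
\begin{align*}
\Gamma_\ell(v)&=\int_\cP\widetilde a(\ell,\kappa)\Psi(vb(\theta))\,d\theta,\\
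\cL_{\ell,v}(h)&=\int_\cP a(\ell,\kappa)\Psi'(vb(\theta))\,\cE^0h(\theta)\,d\theta+\Gamma_\ell'(v)\int h(y)\operatorname{div}(y\phi(y))\,dy .
\end{align*}
By \eqref{ray} and $\ell\partial_\ell u=-\int g(x+\ell y)\operatorname{div}(y\phi(y))\,dy$,
\begin{equation}\label{split}
\int_\cP a\,\big(\Psi(ub)+\Psi'(ub)H\big)\,d\theta=\ell\partial_\ell\big[\Gamma_\ell(u(x,\ell))\big]+\cL_{\ell,u(x,\ell)}\big(g(x+\ell\,\cdot)\big).
\end{equation}
The function $\Gamma_\ell$ vanishes near $0$, and $|\Gamma_\ell''|\lesssim\int_{|\theta|\le V}|b|^2\lesssim V$. Hence $|\Gamma_\ell|\lesssim VU^2$. For $x\in Q_0$, the set $\{\ell:(x,\ell)\in W\}$ is an interval. So the first term on the right of \eqref{split} contributes $O(\lambda|Q_0|)$.

{\it The linear term.}
The real-linear functional $\cL_{\ell,v}$ satisfies $\cL_{\ell,0}=0$. By \eqref{basic} and the Cauchy--Schwarz inequality, $\|\cL_{\ell,v}-\cL_{\ell,v'}\|\lesssim V|v-v'|$. The functional annihilates constants. It is invariant under rotations of $y$, because $a$ is independent of $\nu$ and $b$ is radial in $\nu$. Let $\Pi$ be the orthogonal projection of $L^2(B)$ onto the radial functions of mean zero. Then
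\[
\re\cL_{\ell,v}(h)=\re\langle\Pi h,k_\ell(v)\rangle,\qquad k_\ell(0)=0,\qquad\|k_\ell(v)-k_\ell(v')\|\lesssim V|v-v'|,
\]
with $k_\ell(v)\in L^2(B;\C^3)$. The imaginary part is treated in the same way.

Put $Z(x,\ell)=k_\ell(u(x,\ell))$ on $W$ and $Z=0$ elsewhere. The mean of $e^{i\xi\cdot y}$ over the sphere $|y|=\varrho\le1$ is both $1+O(|\xi|^2)$ and $O((\varrho|\xi|)^{-1})$. Therefore
\[
\|\Pi e^{i\xi\cdot y}\|_{L^2(B)}\lesssim\min\{|\xi|,|\xi|^{-1}\}\min\{|\xi|,1\}.
\]
Moreover, $\min\{|\xi|,1\}^2\approx\int_B|e^{i\xi\cdot y}-1|^2dy$. Plancherel's theorem in $x$ and the Cauchy--Schwarz inequality now give
\[
\Big|\iint\big\langle\Pi[g(x+\ell\,\cdot)],Z(x,\ell)\big\rangle\frac{dxd\ell}\ell\Big|^2
\lesssim\|g\|_{L^2}^2\sup_{y\in B}\iint\|Z(x+\ell y,\ell)-Z(x,\ell)\|^2\frac{dxd\ell}\ell .
\]
Where both points lie in $W$, the last integrand is $O(V^2|u(x+\ell y,\ell)-u(x,\ell)|^2)$. This integrates to $O(V^2\|g\|_{L^2}^2)$ by Plancherel's theorem.

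Where exactly one point lies in $W$, the integrand is $O(V^2U^2)$. That point lies in some $W_Q$ such that $Q\in\cT$ has a neighbor of the same size outside $\cT$. Such a $Q$ touches the boundary of a cube $R$ with $\ell_R\ge\ell_Q$, where $R$ is either $Q_0$ or a maximal dyadic subcube of $Q_0$ not in $\cT$. For each $R$, the measures of these $Q$ add up to $O(|R|)$, and $\sum_R|R|\le2|Q_0|$.

By \eqref{U}, the last term of \eqref{split} thus contributes $O(VU^2|Q_0|)=O(\lambda|Q_0|)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $\Phi(w)=\langle K,e^{-w|\cdot|^2}\rangle=\cG M(1/(4w))$. For $f(x)=e^{-w|x|^2/2}$, we have $B_M(f,f)=\Phi(w)f^2$. The ratio $\|f\|_{L^p}\|f\|_{L^q}/\|f^2\|_{L^r}$ does not depend on $w$. This proves the inequality $\gtrsim$ in \eqref{equiv}. The rest of this section proves the converse, and we assume $\|M\|_\cG\le1$.

\subsection{Reduction of the proof}\label{reduction}

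Multiplying $M$ by $e^{-\epsilon|\zeta|^2}$ replaces $\cG M(z)$ by $z^{n/2}(z+\epsilon)^{-n/2}\cG M(z+\epsilon)$. Multiplying $K$ by $e^{-\epsilon|y|^2}$ replaces $\Phi(w)$ by $\Phi(w+\epsilon)$. Neither operation increases $\|M\|_\cG$. Together they produce radial Schwartz functions $M_\epsilon$ tending to $M$ in the weak$^*$ topology of $L^\infty$, so that $B_{M_\epsilon}(f,g)\to B_M(f,g)$ pointwise. By Fatou's lemma, we may assume $K\in\cS$. It then suffices to consider bounded functions with compact support.

We next choose auxiliary exponents. If $n\ge4$, take any $r_j$ with
\begin{equation}\label{rj}
\frac1{r_j}>\max\Big\{\frac1{p_j},\gamma_n\Big\},\qquad\sum_j\frac1{r_j}<2-\frac2n,
\end{equation}
and put $\beta_j=n/((n+2)r_j')$. If $n=3$, take $(\rho,P)$ from Proposition \ref{restr} (2) with $\rho<\min_jp_j$, and put $r_j=\rho$, $\beta_j=1/P$. In both cases,
\[
r_j>1,\qquad\beta_jr_j'\le1,\qquad\beta:=\beta_1+\beta_2+\beta_3>1 .
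\]
Let $(\rho_j,P_j)=(r_j,1/\beta_j)$ if $r_j\ge2$, and $(\rho_j,P_j)=(2,2+4/n)$ if $r_j<2$. These are extension pairs.

A family of dyadic cubes is {\it sparse} if its members $Q$ have pairwise disjoint subsets of measure at least $|Q|/2$. We shall prove that $\Lambda(f)=\int B_M(f_1,f_2)f_3$ satisfies
\begin{equation}\label{sparse}
|\Lambda(f)|\lesssim\sup_{\mathcal F\ \mathrm{sparse}}\sum_{Q\in\mathcal F}|Q|\prod_j\langle f_j\rangle_{r_j,3Q}\le2\int\prod_j(f_j)^*_{r_j}\,dx .
\end{equation}
For $r>1$, the theorem follows from this by H\"older's inequality and the maximal theorem. For $r\le1$, put $G=(f_1)^*_{r_1}(f_2)^*_{r_2}$ and $A_Q=\langle f_1\rangle_{r_1,3Q}\langle f_2\rangle_{r_2,3Q}$. Since $G\ge A_Q$ on $3Q$, applying \eqref{sparse} to all $f_3$ with $|f_3|\le G^{r-1}$ gives
\[
\int|B_M(f_1,f_2)|\,G^{r-1}\lesssim\sup_{\mathcal F}\sum_{Q\in\mathcal F}|Q|A_Q^r\lesssim\int G^r .
\]
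H\"older's inequality then yields $\|B_M(f_1,f_2)\|_{L^r}\lesssim\|G\|_{L^r}\lesssim\|f_1\|_{L^p}\|f_2\|_{L^q}$.

To prove \eqref{sparse}, we expand $\Lambda$ in wave packets. Put
\[
\mathcal A(y)=\int f_1(x-y)f_2(x+y)f_3(x)\,dx,\qquad\psi(y)=\int\phi(v-y)\phi(v+y)\phi(v)\,dv .
\]
In $\prod_jF_jf$, integration in $\nu$ restricts the three variables of integration to the form $(v-y,v+y,v)$. Since $\frac12|v-y|^2+\frac12|v+y|^2-|v|^2=|y|^2$, we obtain
\[
\iint\prod_jF_jf(x,\ell,\theta)\,d\nu dx=(4\pi)^n\int\mathcal A(\ell y)\psi(y)e^{-i\kappa|y|^2}\,dy .
\]
The function $a(\ell,\kappa)=\ell^n\int K(\ell y)|y|^2e^{-(1-i\kappa)|y|^2}dy$ is $O((1+|\kappa|)^{-2})$ for fixed $\ell$. Fourier inversion in the variable $|y|^2$ gives
\[
\int a(\ell,\kappa)e^{-i\kappa|y|^2}\,d\kappa=\pi|S^{n-1}|\,\ell^nK(\ell y)|y|^ne^{-|y|^2}.
\]
Hence
\[
\iint a\prod_jF_jf\,d\theta dx=C\int\mathcal A(y)K(y)\widetilde\psi(y/\ell)\,dy,\qquad\widetilde\psi(y)=|y|^ne^{-|y|^2}\psi(y).
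\]
The function $\widetilde\psi$ is radial and nonnegative, so $\int_0^\infty\widetilde\psi(y/\ell)\,d\ell/\ell$ is a positive constant for $y\neq0$. Therefore
\begin{equation}\label{rep}
\Lambda(f)=C\lim_{J\to\infty}\sum_{2^{-J}\le\ell_Q\le2^J}\Lambda_Q(f),\qquad
\Lambda_Q(f)=\int_{W_Q}\int_\cP a\prod_jF_jf\,d\theta\,\frac{dxd\ell}\ell .
\end{equation}
Each $\Lambda_Q(f)$ converges absolutely, by Plancherel's theorem in $\nu$.

Fix $J$ and start from the cubes of side $2^J$. Below a stopping cube $Q$, stop at the maximal $Q'$ such that $\langle f_j\rangle_{r_j,3Q'}>C\langle f_j\rangle_{r_j,3Q}$ for some $j$. If $C$ is large, the stopping cubes form a sparse family by the weak type maximal theorem. They divide the sum in \eqref{rep} into trees. By homogeneity, \eqref{sparse} is reduced to the following claim for a tree $\cT$ with top $Q_0$:
\begin{equation}\label{local}
\Big|\sum_{Q\in\cT}\Lambda_Q(f)\Big|\lesssim|Q_0|\qquad\text{if}\;\;\langle f_j\rangle_{r_j,3Q}\le c\;\;\text{for all $Q\in\cT$ and all $j$.}
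\end{equation}
Here $c\le1$ is chosen so small that $|F_jf|\le1$ on each $W_Q$, $Q\in\cT$. We derive \eqref{local} from the next proposition.

\begin{prop}\label{key}
There are $\epsilon_0>0$ and $N_0\ge2$ with the following property. Let $N\ge N_0$, let $\cT$ be a tree with top $Q_0$, and let $f=f^\flat+f^\sharp$, where
\begin{equation}\label{hyp}
|f^\flat|\le N,\qquad\langle f_j^\flat\rangle_{\rho_j,3Q}^{P_j}\le N,\qquad\langle f^\sharp\rangle_{1,3Q}\le\epsilon_0
\end{equation}
for all $Q\in\cT$ and all $j$. Then
\[
\Big|\sum_{Q\in\cT}I_Q(f,\cP)\Big|\lesssim N(\log N)^8|Q_0| .
\]
\end{prop}

{\it Proof of\/} \eqref{local}.
Take $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and put
\[
\chi_k(w)=\prod_j\chi(2^{k\beta_j}|w_j|),\qquad\Psi(w)=w_1w_2w_3\big(\chi_{-1}(w)-\chi_0(w)\big).
\]
With $f^{(k)}=(2^{k\beta_j}f_j)_j$, telescoping and dominated convergence give
\[
\Lambda_Q(f)=\sum_{k\ge1}2^{-k\beta}I_Q(f^{(k)},\cP).
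\]
Let $f_j^\flat$ be the part of $f_j^{(k)}$ where its modulus is at most $A2^{k\beta_jr_j'}$, and let $f^\sharp_j$ be the rest. Then $\langle f_j^\sharp\rangle_{1,3Q}\le A^{1-r_j}\le\epsilon_0/3$ for a large constant $A$, and $|f_j^\flat|\le A2^k$. If $r_j\ge2$, then $\langle f^\flat_j\rangle_{\rho_j,3Q}^{P_j}\le2^k$. If $r_j<2$, then
\[
\langle f_j^\flat\rangle_{2,3Q}^2\le2^{k\beta_jr_j}\big(A2^{k\beta_jr_j'}\big)^{2-r_j}=A^{2-r_j}2^{kn/(n+2)} .
\]
So $f^{(k)}$ satisfies \eqref{hyp} with $N=C2^k$. Since $\beta>1$, the series $\sum_kk^82^{k(1-\beta)}$ converges, and \eqref{local} follows.

\smallskip
It remains to prove Proposition \ref{key}. From now on we assume \eqref{hyp}.

\subsection{An orthogonality lemma}

For a positive integer $L$, $Q\in\cT$, and $\omega\in\cP$, define
\[
\sz_L(Q,\omega)=\sum_j\big\langle E_{2^{-L}\ell_Q}(e^{-ic_j\omega}f_j^\flat)\big\rangle_{\rho_j,3Q}^{P_j} .
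\]
Each of the three terms is at most $N$.

\begin{lem}\label{pack}
Let $\lambda>0$, and let $\{(Q_\alpha,\omega_\alpha)\}$ be a finite family in $\cT\times\cP$ with $\sum_\alpha\one_{Q_\alpha}\le N^2$ and $\sz_L(Q_\alpha,\omega_\alpha)\ge\lambda$. Suppose that
\begin{equation}\label{sep}
\|\omega_\alpha-\omega_{\alpha'}\|_{Q_\alpha}\ge2^LN^{14}\quad\text{whenever}\;\;\alpha\ne\alpha',\;\;Q_\alpha\subset Q_{\alpha'} .
\end{equation}
Then $\lambda\sum_\alpha|Q_\alpha|\lesssim N|Q_0|$, uniformly in $L$.
\end{lem}

\begin{proof}
Order the family by decreasing side length. Discard $\alpha$, and assign it to $\alpha'$, if $\alpha'$ is an earlier retained index with $3Q_\alpha\cap3Q_{\alpha'}\ne\emptyset$ and $\|\omega_\alpha-\omega_{\alpha'}\|_{Q_\alpha}<2^{L-1}N^{14}$. The cubes assigned to one $\alpha'$ lie in $5Q_{\alpha'}$, and they are disjoint by \eqref{half} and \eqref{sep}. It is therefore enough to treat the retained indices.

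Fix $j$ and consider the orthogonal projections
\[
\Pi_\alpha h=\one_{3Q_\alpha}e^{ic_j\omega_\alpha}E_{2^{-L}\ell_{Q_\alpha}}(e^{-ic_j\omega_\alpha}h),
\]
which are also contractions on $L^\infty$. Let $\alpha'$ precede $\alpha$, with $3Q_\alpha\cap3Q_{\alpha'}\ne\emptyset$, and put $\omega=c_j(\omega_\alpha-\omega_{\alpha'})$. Some partial derivative $\partial_k\omega$ satisfies $Y:=\sup_{Q_\alpha}|\partial_k\omega|\gtrsim2^LN^{14}/\ell_{Q_\alpha}$. It is an affine function of $x_k$ alone. Thus the slab $\{|\partial_k\omega|\le N^{-7}Y\}$ meets $3Q_\alpha$ in a set of measure $O(N^{-7}|Q_\alpha|)$. Applying van der Corput's lemma in $x_k$ outside the slab, we get
\[
\sum_R\Big|\int_Re^{i\omega}\,dx\Big|\lesssim N^{-7}|Q_\alpha|,
\]
where $R$ runs over the dyadic cubes of side $2^{-L}\ell_{Q_\alpha}$ in $3Q_\alpha$.

Suppose $|h|\le N$. On each $R$, the function $\Pi_\alpha h\,\overline{\Pi_{\alpha'}h}$ is $e^{i\omega}$ times a constant of modulus at most $N^2$. Hence $|\langle\Pi_\alpha h,\Pi_{\alpha'}h\rangle|\lesssim N^{-5}|Q_\alpha|$. Using the bound on the overlap twice, we obtain
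\[
\sum_{\alpha\ne\alpha'}|\langle\Pi_\alpha h,\Pi_{\alpha'}h\rangle|\lesssim N^{-5}\sum_{\alpha'}\sum_{Q_\alpha\subset5Q_{\alpha'}}|Q_\alpha|\lesssim N^{-1}|Q_0| .
\]
Since $\sum_\alpha\|\Pi_\alpha h\|_{L^2}^2=\langle h,\sum_\alpha\Pi_\alpha h\rangle\le\frac12\|h\|_{L^2(3Q_0)}^2+\frac12\|\sum_\alpha\Pi_\alpha h\|_{L^2}^2$, it follows that
\begin{equation}\label{bessel}
\sum_\alpha\|\Pi_\alpha h\|_{L^2}^2\le\|h\|_{L^2(3Q_0)}^2+CN^{-1}|Q_0| .
\end{equation}
We claim that
\[
\sum_\alpha\|\Pi_\alpha f_j^\flat\|_{L^{\rho_j}}^{\rho_j}\lesssim\|f_j^\flat\|_{L^{\rho_j}(3Q_0)}^{\rho_j}+|Q_0|\lesssim N^{\rho_j/P_j}|Q_0| .
\]
For $\rho_j=2$, this is \eqref{bessel}. For $2<\rho_j\le3$, apply \eqref{bessel} to $h=f_j^\flat\one_{\{|f_j^\flat|>\mu\}}$. This bounds $\mu^2\sum_\alpha|\{|\Pi_\alpha f_j^\flat|>2\mu\}|$, and integration against $\mu^{\rho_j-3}d\mu$ over $(0,N)$ gives the claim.

Finally, $\langle\Pi_\alpha f_j^\flat\rangle_{\rho_j,3Q_\alpha}\le N^{1/P_j}$ and $P_j\ge\rho_j$. Therefore $\sum_\alpha|Q_\alpha|\sz_L(Q_\alpha,\omega_\alpha)\lesssim N|Q_0|$.
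\end{proof}

\subsection{Decomposition into separated trees}\label{forest}

For $d\ge0$, put $D_d=N^{20d}$, and define the integer $L_d$ by $N^2D_d\le2^{L_d}<2N^2D_d$. Then
\begin{equation}\label{gap}
D_{d+1}/2\ge2^{L_d}N^{14}.
\end{equation}

{\it Step 1: covering the large coefficients.}
Call $(Q,\omega)\in\cT\times\cP$ {\it large} if $|Ff(x,\ell,\omega_{x,\ell})|\ge1$ for some $(x,\ell)\in W_Q$. Only large pairs contribute to $I_Q(f,\cP)$. For a large pair, \eqref{cov} gives $|\int f^\omega(x+\ell y)\phi(y)\,dy|\ge1$. Replacing $f^\omega$ by $E_{2^{-L_0}\ell_Q}(f^\flat)^\omega$ changes this integral by $O(\epsilon_0+N2^{-L_0})$. Hence $\sz_{L_0}(Q,\omega)\gtrsim1$, if $\epsilon_0$ is small and $N_0$ is large.

Let $N_1=\lceil C_0N\rceil$, where $C_0$ is a large constant and $N_0$ is so large that $N_1\le N^2$. We go through the cubes $Q\in\cT$ by decreasing side length and select pairs $(Q_\alpha,\omega_\alpha)$. At the cube $Q$, we repeatedly select a large pair $(Q,\omega)$ such that $\|\omega-\omega_\alpha\|_Q>D_1$ for all previously selected $\alpha$ with $Q\subset Q_\alpha$. We leave $Q$ when there is no such pair, or when $N_1$ selected indices satisfy $Q\subset Q_\alpha$. Whenever the latter holds, we call $Q$ {\it saturated}.

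We have $\sum_\alpha\one_{Q_\alpha}\le N_1$. Lemma \ref{pack} gives $\sum_\alpha|Q_\alpha|\le CN|Q_0|$ with $C$ independent of $C_0$. If $C_0\ge2C$, the saturated cubes therefore cover at most half of $Q_0$. The cubes of $\cT$ inside a maximal saturated cube form a tree satisfying \eqref{hyp}, on which we can begin again. By summing a geometric series, it suffices to prove Proposition \ref{key} with the sum restricted to the tree $\cT'$ of unsaturated cubes. For every large pair $(Q,\omega)$ with $Q\in\cT'$, there is an $\alpha$ with $Q\subset Q_\alpha$ and $\|\omega-\omega_\alpha\|_Q\le D_1$.

{\it Step 2: ranks.}
For $(Q,\omega)\in\cT'\times\cP$ and $d\ge1$, put
\[
\cI_d(Q,\omega)=\{\alpha:Q\subset Q_\alpha,\ \|\omega-\omega_\alpha\|_Q\le D_d\}.
\]
The {\it rank} of $(Q,\omega)$ is the largest $d$ with $\#\cI_d(Q,\omega)\ge2^{d-1}$, and is $0$ if there is no such $d$. Ranks are $O(\log N)$, and large pairs have positive rank.

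Fix $d\ge1$. Going through $\cT'$ by decreasing side length, select pairs $(Q_S,\omega_S)$ of rank $d$ for as long as possible, subject to $\|\omega_S-\omega_{S'}\|_{Q_S}>2D_d$ for all earlier $S'$ with $Q_S\subset Q_{S'}$. Write $\cI_S=\cI_d(Q_S,\omega_S)$. By \eqref{half} and the triangle inequality, $\cI_S\cap\cI_{S'}=\emptyset$ if $S\ne S'$ and $Q_S\cap Q_{S'}\ne\emptyset$. In particular, the selection ends, and
\begin{equation}\label{overlap}
\sum_S\one_{Q_S}\le N_1 .
\end{equation}
For $Q\in\cT'$ with $Q\subset Q_S$, put
\[
\Omega_S(Q)=\{\omega:\|\omega-\omega_S\|_Q\le2D_d,\ (Q,\omega)\text{ has rank }d\},
\]
and let $\cT_S$ be the family of those $Q$ for which $\Omega_S(Q)\ne\emptyset$. By construction, every pair $(Q,\omega)$ of rank $d$ satisfies $\omega\in\Omega_S(Q)$ for some $S$.

\begin{lem}\label{geom}
\begin{enumerate}
\item If $Q\in\cT_S$, $S'\ne S$, and $Q\subset Q_{S'}$, then $\|\omega_S-\omega_{S'}\|_Q>D_{d+1}/2$. In particular, for fixed $Q$, the sets $\Omega_S(Q)$ are disjoint.
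\item $\cT_S$ is a tree with top $Q_S$. If $Q\in\cT_S$ is neither its top nor minimal in it, then $\Omega_S(Q)\supset\{\|\omega-\omega_S\|_Q\le D_d/2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose not, and take $\omega\in\Omega_S(Q)$. Since $3D_d+D_{d+1}/2\le D_{d+1}$, the set $\cI_{d+1}(Q,\omega)$ contains the disjoint sets $\cI_S$ and $\cI_{S'}$. It thus has at least $2^d$ elements, which is impossible for a pair of rank $d$.

(2) Let $Q'\in\cT_S$, $Q'\subsetneq Q\subset Q_S$, and $\omega'\in\Omega_S(Q')$. Suppose that some $(Q,\omega)$ with $\|\omega-\omega_S\|_Q\le2D_d$ has rank $d'>d$. For $\alpha\in\cI_{d'}(Q,\omega)$, \eqref{half} gives
\[
\|\omega'-\omega_\alpha\|_{Q'}\le2D_d+\tfrac12(2D_d+D_{d'})\le D_{d'} .
\]
Then $(Q',\omega')$ has rank at least $d'$, a contradiction. So all these pairs $(Q,\omega)$ have rank at most $d$.

On the other hand, $\cI_d(Q,\omega)\supset\cI_S$ if $\omega=\omega_S$. By \eqref{half}, the same holds if $Q\ne Q_S$ and $\|\omega-\omega_S\|_Q\le D_d/2$. In both cases the rank is exactly $d$, which proves the two assertions.
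\end{proof}

{\it Step 3: sizes.}
For $Q\in\cT_S$, let $\lambda_S(Q)$ be the least of the numbers $1,2,4,\dots$ which bounds $\sz_{L_d}(Q',\omega_S)$ for all dyadic $Q'$ with $Q\subset Q'\subset Q_S$. It is at most $6N$, and it does not decrease when $Q$ shrinks. For each $\lambda$, the family $\{Q\in\cT_S:\lambda_S(Q)=\lambda\}$ is therefore a union of trees $\cU$ with disjoint tops $Q_\cU$. For fixed $d$ and $\lambda$, we have
\begin{equation}\label{tops}
\lambda\sum_S\sum_\cU|Q_\cU|\lesssim N|Q_0| .
\end{equation}
For $\lambda=1$, this follows from \eqref{overlap}. For $\lambda>1$, we have $\sz_{L_d}(Q_\cU,\omega_S)>\lambda/2$, and Lemma \ref{pack} applies to the pairs $(Q_\cU,\omega_S)$ by \eqref{gap}, \eqref{overlap}, and Lemma \ref{geom} (1).

\subsection{End of the proof}

We have divided $\sum_{Q\in\cT'}I_Q(f,\cP)$ into sums over the trees $\cU$. We shall prove that each of them satisfies
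\begin{equation}\label{goal}
\Big|\sum_{Q\in\cU}I_Q(f,\Omega_S(Q))\Big|\lesssim\lambda(\log D_d)^3|Q_\cU| .
\end{equation}
There are $O(\log N)$ values of each of $d$ and $\lambda$, and $\log D_d\lesssim(\log N)^2$. So \eqref{tops} and \eqref{goal} imply Proposition \ref{key}.

{\it Proof of\/} \eqref{goal}.
By \eqref{inv}, we may assume $\omega_S=0$. Write $D=D_d$ and $L=L_d$. Let $\cU^+$ consist of the cubes of $\cU$ and their neighbors of the same size. It is a union of $3^n$ trees. Let $\mathcal R$ be the family of those dyadic children of cubes of $\cU^+$ which are not in $\cU^+$. Then $\mathcal R$ is a partition of $3Q_\cU$, and $3Q$ is a union of cubes of $\mathcal R$ for each $Q\in\cU$. Moreover, each $R\in\mathcal R$ lies in $3Q$ for some $Q\in\cU$ with $\ell_Q=2\ell_R$. Define
\[
g=\sum_{R\in\mathcal R}\one_R\big(E_{2^{1-L}\ell_R}f^\flat+E_{\ell_R}f^\sharp\big).
\]
Since $\sz_L(Q,0)\le\lambda$ on $\cU$, and $\langle f^\sharp\rangle_{1,R}\lesssim\epsilon_0$, we have $\langle g_j\rangle_{\rho_j,R}^{P_j}\lesssim\lambda$ for $R\in\mathcal R$. The same bound then holds on $3Q$ for $Q\in\cU$. By Lemma \ref{geom} (2), Proposition \ref{tree} applies with $C\lambda$ in place of $\lambda$. It gives \eqref{goal} with $g$ in place of $f$.

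To compare $f$ and $g$, let $Q\in\cU$, $(x,\ell)\in W_Q$, and $|\theta|\lesssim D$. Then $F_jf$ is the integral of $f_j$ against a function supported in $3Q$, of size $O(|Q|^{-1})$, with gradient $O(D\ell_Q^{-1}|Q|^{-1})$. The difference between a function and its average on a cube has mean zero there, and $ND2^{-L}\le N^{-1}$. Hence
\[
|Ff-Fg|\le C(\epsilon_0+N^{-1})\,e_Q,\qquad
e_Q=\sum_{R\in\mathcal R,\ R\subset3Q}\frac{|R|}{|Q|}\min\Big\{1,\frac{D\ell_R}{\ell_Q}\Big\}\le3^n .
\]
If $\epsilon_0$ is small and $N_0$ is large, this difference is at most $1/2$. Both $\Psi(Ff)$ and $\Psi(Fg)$ then vanish outside the set in \eqref{level}. Consequently,
\begin{align*}
\sum_{Q\in\cU}\big|I_Q(f,\Omega_S(Q))-I_Q(g,\Omega_S(Q))\big|
&\lesssim\lambda\sum_{Q\in\cU}e_Q|Q|\\
&\lesssim\lambda\sum_{R\in\mathcal R}|R|\sum_{k\ge0}\min\{1,D2^{-k}\}
\lesssim\lambda\log D\,|Q_\cU| .
\end{align*}
This proves \eqref{goal}, and with it Proposition \ref{key} and Theorem \ref{main}. \qed

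\section{Sharp orders and sharpness of the dimension}\label{sharp}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{orders}]
(1) The classes $S^m_{1,0}$ increase with $m$, so we may assume $m\le0$. Let $M=e^{i|\cdot|^s}\sigma$. Polar coordinates and a dyadic partition of unity give
\[
\cG M(z)=\sum_{k\in\mathbb Z}G_k,\qquad G_k=Z_k^{n/2}\int e^{iT_kv^{s/2}-Z_kv}\sigma_k(v)\,dv,
\]
where $Z_k=2^kz$ and $T_k=2^{ks/2}$. The function $\sigma_k$ is supported in $[1/2,2]$, and it is $O((1+T_k)^{m/s})$ together with all its derivatives.

Fix a large $C$, and call $k$ stationary if $T_k\ge1$ and $T_k/C\le|Z_k|\le CT_k$. For all other $k$, integration by parts gives
\begin{equation}\label{nonstat}
|G_k|\lesssim|Z_k|^{n/2}(1+|Z_k|)^{-n},
\end{equation}
and these terms have a bounded sum. Since $s\ne2$, only $O(1)$ indices are stationary. For them, van der Corput's lemma gives $|G_k|\lesssim T_k^{(n-1)/2+m/s}$, because $|e^{-Z_kv}|$ is monotone and at most $1$. This proves the sufficiency.

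Conversely, take $\sigma(\zeta)=(1+|\zeta|^2)^{m/2}$ and $z=2^{-k}(1+isT_k/2)$ with $k$ large. The stationary terms combine into one integral with phase $T_k(v^{s/2}-sv/2)$. Its only critical point is $v=1$, which is nondegenerate. By stationary phase, their sum has modulus comparable to $T_k^{(n-1)/2+m/s}$. This is unbounded if $m>-(n-1)s/2$.

(2) The proof of \eqref{nonstat}, without the oscillating factor, shows that $\|\sigma\|_\cG<\infty$ for radial $\sigma\in S^0_{1,0}(\R^n)$. Put $\sigma(\zeta)=(1+|\zeta|^2)^{(-n+ib)/2}$ and $w=z-i$. Then $\cG M(z)=z^{n/2}w^{-n/2}\cG\sigma(w)$, which is bounded for $|w|\ge1$. For $|w|<1$, an integration by parts on $v>1/|w|$ gives
\[
\cG M(z)=Cz^{n/2}\int_0^\infty(1+v)^{\frac{-n+ib}2}v^{\frac n2-1}e^{-wv}\,dv=Cz^{n/2}\int_1^{1/|w|}v^{-1+\frac{ib}2}\,dv+O(1).
\]
This is bounded exactly when $b\ne0$.

(3) Here $\cG M(z)=Cz^{n/2}\int_0^1(1-v)^\alpha v^{n/2-1}e^{-zv}\,dv$. Separate the two endpoints by a smooth cutoff. The part at $v=0$ is bounded, as in (2). The integral near $v=1$ is $O((1+|z|)^{-\alpha-1})$ for $\re z\ge0$, and its modulus is asymptotic to $\Gamma(\alpha+1)|z|^{-\alpha-1}$ on the imaginary axis. Hence $\|M\|_\cG<\infty$ exactly when $\alpha+1\ge n/2$.
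\end{proof}

\begin{proof}[Proof of Corollary \ref{ampl}]
Taking $\sigma=1$ gives the necessity. For the sufficiency, we may assume $M\in\cS$, as in Subsection \ref{reduction}. By the Fourier series argument of Coifman--Meyer \cite{CM} (see also \cite[Subsection 3.1]{KMST}), it is enough to estimate
\[
\sum_{k\ge0}\big|\Lambda\big(\vartheta_1(2^{-k}D)f_1,\vartheta_2(2^{-k}D)f_2,\vartheta_3(2^{-k}D)f_3\big)\big|
\]
in terms of finitely many derivatives of the $\vartheta_j\in C_0^\infty$. Here either two of the $\vartheta_j$ vanish near the origin, or only the term $k=0$ is present. The latter case is immediate.

Say that $\vartheta_1$ and $\vartheta_2$ vanish near the origin; the other cases are the same. Choose $r_3$ slightly above $2$, and then $r_1,r_2$ slightly below $2$, so that \eqref{rj} holds. By \eqref{sparse}, the sum is at most
\[
C\|M\|_\cG\int\prod_{j=1}^2\Big(\sum_k\big|(\vartheta_j(2^{-k}D)f_j)^*_{r_j}\big|^2\Big)^{1/2}\big((f_3)^*_1\big)^*_{r_3}\,dx .
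\]
The Fefferman--Stein and Littlewood--Paley inequalities bound the integral by $C\prod_j\|f_j\|_{L^{p_j}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectral}]
Define $\mathcal A$ as in Subsection \ref{reduction}. It is bounded and continuous. For radial $K\in\cS$, the function $t\mapsto\int K(y)e^{it|y|^2}dy$ is continuous and vanishes at infinity. By \eqref{chirp}, \eqref{sparse}, and truncation of the $f_j$, the number $|\int K\mathcal A|$ is at most $C\prod_j\|f_j\|_{L^{p_j}}$ times the supremum norm of this function. The Hahn--Banach and Riesz theorems give a measure $\mu$ of the stated size such that
\[
\int K\mathcal A\,dy=\int K(y)\int e^{it|y|^2}d\mu(t)\,dy
\]
for all radial $K\in\cS$. Hence the spherical means of $\mathcal A$ are $\int e^{it\varrho^2}d\mu(t)$, and the assertion holds with $|S^{n-1}|\mu$.
\end{proof}

\subsection{Case $n\le2$}

\begin{prop}\label{low}
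If $n=1$ or $n=2$, then \eqref{equiv} fails for all $1<p,q\le\infty$.
\end{prop}

\begin{proof}
Take $\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$, and put $M_J(\zeta)=\sum_{k=1}^J\chi(2^k(|\zeta|^2-1))$. Integration by parts gives
\[
|\cG M_J(z)|\lesssim|z|^{n/2}\sum_{k\ge1}2^{-k}(1+2^{-k}|z|)^{-2}\lesssim\frac{|z|^{n/2}}{1+|z|}\le1
\]
uniformly in $J$. Let $0\ne\varphi\in\cS$ and $|\xi_0|=1$. Test $B_{M_J}$ on $e^{i\xi_0\cdot x}\varphi(\epsilon x)$ and $\varphi(\epsilon x)$, and let $\epsilon\to0$. This shows that its norm is at least a constant times $M_J(\xi_0)=J$.
\end{proof}

\end{document}
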